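\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\DD{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\BB{{\mathcal B}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\rr{{\mathbf r}}
\def\cc{{\mathbf c}}
\def\one{{\mathbf 1}}
\def\e{\varepsilon}
\def\d{\delta}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\title{The exact rate of convergence in the sparse circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n\times n$ matrix whose entries are independent copies of $m+x$, where $\E x=0$ and $\E|x|^2=1/n$. We prove that the expected Wasserstein distance between the spectral measure of $X$ and the circular law is equivalent, up to absolute constants, to
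$n\,\E\min(|x|^2,|x|^4)+n^{-1/2}+|m|$.
Nothing else is assumed about $x$. If each entry is a copy of $\xi$ retained with probability $p$, where $\E|\xi|^2=1$ and $\E|\xi|^4<\infty$, the rate is $(pn)^{-1}+n^{-1/2}$. For $1\ll pn\ll\sqrt n$ we also find the first correction to the circular law, and show that the distance is asymptotic to $2\,\E|\xi|^4/(15pn)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an $n\times n$ matrix $X$, let $\mu_X$ be the uniform probability measure on its eigenvalues, counted with multiplicity. Let $\mu$ be the uniform probability measure on the unit disc. The {\it circular law} says that $\mu_X$ tends to $\mu$ when $\sqrt nX$ has i.i.d.\ entries with a fixed distribution of unit variance. Tao and Vu \cite{TV10} proved it in this generality, after a series of works including \cite{Girko,Bai,GT,TV08}.

In the sparse model one considers $\mathbf A_n=(\beta_{ij}\xi_{ij})$, where the $\xi_{ij}$ are copies of a variable $\xi$ with $\E|\xi|^2=1$, the $\beta_{ij}$ are Bernoulli variables with mean $p$, and all of them are independent. The circular law for $\mathbf A_n/\sqrt{pn}$ was obtained for $pn\ge n^c$ in \cite{GT,TV08,Wood}, and for polylogarithmic $pn$ in \cite{BR}. Rudelson and Tikhomirov \cite{RT} reached the necessary condition $pn\to\infty$, for real $\xi$ and $pn\le n^{1/8}$. Sah, Sahasrabudhe and Sawhney gave a shorter proof covering complex $\xi$ \cite{SSS1}, and showed that for $0/1$ matrices a limiting measure also exists when $pn$ is constant \cite{SSS2}. Han and Song \cite{HS} recently treated general variance profiles under an anti-concentration assumption.

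These are limit theorems, and we ask how far $\mu_X$ is from $\mu$. For a signed measure $\sigma$ of total mass zero, let $\|\sigma\|_W$ be the supremum of $\int f\,d\sigma$ over $1$--Lipschitz functions $f$. Thus $\|\mu_X-\mu\|_W$ is the Wasserstein distance $W_1(\mu_X,\mu)$. For dense matrices it was studied in \cite{MM,CHM,OW,Jalowy}; see \cite{TV08,GJ} for Kolmogorov distances. Jalowy \cite{Jalowy} proved that its expectation has order $n^{-1/2}$ for the complex Ginibre ensemble, and is at most $n^{-1/2+o(1)}$ for entries with all moments finite. For $pn\ge n^c$, local versions of the circular law are available \cite{He}. We are not aware of earlier work determining the rate in the sparse regime.

We treat all i.i.d.\ models at once. Throughout the paper,
\begin{equation}\label{eq:model}
X=(m+x_{ij})_{i,j\le n},\qquad \d:=n\,\E\min(|x|^2,|x|^4),\qquad \e:=\d+n^{-1/2},
\end{equation}
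where $m\in\C$ and the $x_{ij}$ are independent copies of a complex variable $x$ with $\E x=0$ and $\E|x|^2=1/n$. In the sparse model with a finite fourth moment, $\d$ has order $1/(pn)$ when $pn\ge1$.

One ingredient of the proof is an invertibility estimate whose failure probability is an arbitrary power of $\d$. The corresponding estimate in \cite[Theorem~1.1]{RT} allows shifts outside the disc as well, but has threshold $e^{-C\log^3n}$ and failure probability $(pn)^{-c}$ with a small $c$. This is too large for our purpose.

\begin{theor}[Bound on $s_{\min}$]\label{th:smin}
For every $N\ge1$ there is $C_N>0$ such that, whenever $|z|\ge\d^3$ and $1-|z|^2\ge\e^{0.51}$,
$$\P\big\{s_{\min}(X-z)<e^{-C_N\log^2n}\big\}\le C_N\d^N.$$
\end{theor}

Our main result is the following two-sided bound.

\begin{theor}[The exact rate]\label{th:main}
There are absolute constants $c,C>0$ such that, for all $n$, $m$ and $x$,
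$$c\big(\d+n^{-1/2}+|m|\big)\le\E\|\mu_X-\mu\|_W\le C\big(\d+n^{-1/2}+|m|\big).$$
\end{theor}

When $\d$ is the dominant term, we can identify the deviation itself. Set
$$\psi(y):=n\,\E\frac{y|x|^4}{1+y|x|^2},\qquad 0\le y\le1.$$
Let $\sigma_x$ be the rotation invariant signed measure on the unit disc which gives mass $r^2\psi(1-r^2)$ to $\{|z|\le r\}$. Then $\|\sigma_x\|_W=\int_0^1r^2\psi(1-r^2)\,dr$, which has order $\d$.

\begin{theor}[The leading term]\label{th:leading}
Let $m$ and $x$ depend on $n$ so that $\d\to0$ and $n^{-1/2}+|m|=o(\d)$. Then
$\E\|\mu_X-\mu-\sigma_x\|_W=o(\d)$.
\end{theor}

\begin{cor}[Sparse matrices]\label{cor:sparse}
Let $\xi$ be a complex variable with $\E|\xi|^2=1$, and let $0<p\le1/2$. Put $X=\mathbf A_n/\sqrt{pn(1-p|\E\xi|^2)}$. Then, up to absolute constants,
$$\E\|\mu_X-\mu\|_W\asymp\E\Big[|\xi|^2\min\Big(1,\frac{|\xi|^2}{pn}\Big)\Big]+\frac1{\sqrt n}.$$
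Suppose further that $\xi$ is fixed, $\E|\xi|^4<\infty$, $pn\to\infty$ and $pn=o(\sqrt n)$. Then, in expected $\|\cdot\|_W$ norm,
$$pn\,(\mu_X-\mu)\longrightarrow\E|\xi|^4\,(1-2|z|^2)\,\mu(dz).$$
In particular, $pn\,\|\mu_X-\mu\|_W\to\frac2{15}\E|\xi|^4$ in $L^1$. These two limits also hold for $X=\mathbf A_n/\sqrt{pn}$.
\end{cor}

For fixed $\xi$, the right side of the first formula tends to zero exactly when $pn\to\infty$. So the corollary contains the sparse circular law of \cite{RT,SSS1}, together with its exact rate. The second assertion covers the whole range of $p$ considered in \cite{RT}. The profile $1-2|z|^2$ is known from the fourth cumulant term in the central limit theorem for dense matrices \cite{CES}.

\section{Overview of the proof}

Let $U_X(z)=\frac1n\log|\det(X-z)|$. Let $U$ be the logarithmic potential of $\mu$, equal to $(|z|^2-1)/2$ in the unit disc and to $\log|z|$ outside it. As in \cite{Jalowy}, integration by parts reduces the upper bound to an $L^1$ estimate for $\nabla(U_X-U)$.

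The second moment of the determinant is explicit and shows that $U_X\le U$ up to a small error. Comparison with this moment is the basis of the method of \cite{HS}. We use it near and outside the unit circle. After a change of measure, it also gives the lower bound.

Inside the disc we use Girko's Hermitization with a regularization parameter $\eta$ of order $1/n$. The matrix is built by adding one row and one column at a time, as in \cite{SSS1,SSS2}. Meanwhile $\eta$ decreases so that the main error terms cancel. This is a discrete form of the method of characteristics \cite{HL,vSW}; see \cite{HK} for a flow adapted to sparse Hermitian matrices. The mean $m$ is absorbed into one extra row and column.

In Section~\ref{s:local} we prove a local law along this flow, using a variant of Chatterjee's concentration argument \cite{Chatterjee}. Its failure probability is controlled by $n\eta$, so it remains useful when $pn$ grows arbitrarily slowly. In Section~\ref{s:gradient} we follow the $z$--derivative of the regularized potential. All derivatives of the resolvent are bounded through the Laplacian of this potential, whose total mass is deterministic. This is why no logarithmic factor appears.

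It remains to remove the regularization. The local law shows that almost null vectors are spread. In Section~\ref{s:structure} we show that spread null vectors have very small concentration function. This is a counting argument in the spirit of inverse Littlewood--Offord theory \cite{TV08} and of the containers of \cite{CMMM}. In Section~\ref{s:smin} we combine these facts with the distance method of \cite{RV}. Section~\ref{s:proof} completes the proofs.

\section{Preliminaries}

We write $f\lesssim g$ for $f\le Cg$, and $\E(Z;\mathcal E)$ for $\E Z\one_{\mathcal E}$. The symbol $\|Z\|_p$ denotes the $L^p$ norm of a random variable, and $\partial=\partial/\partial z$. For a disc $\DD$, its area is $|\DD|$ and its concentric dilate is $\lambda\DD$. Put $H(y)=\min(|y|,|y|^2)$, so that $\d=n\E H(|x|^2)$. By the Cauchy--Schwarz inequality, $1\ge\d\ge n\E\frac{|x|^4}{1+|x|^2}\ge\frac1{n+1}$.

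\subsection{Assumptions on parameters}

In Sections~\ref{s:local}--\ref{s:smin} we assume
\begin{equation}\tag{{\bf A1}}\label{A1}
\d\le\d_0,
\end{equation}
\begin{equation}\tag{{\bf A2}}\label{A2}
|z|\ge\d^3\quad\mbox{and}\quad v^2:=1-|z|^2\ge\e^{0.51}/2.
\end{equation}
In particular, $n$ is large, and $v^{-2}\le2\min(\d^{-0.51},n^{0.255})$.

A large constant $L$ will be introduced in \eqref{eq:K}. An estimate containing an exponent $N$ holds for each fixed $N\ge1$, provided $L$ is large in terms of $N$ and $\d_0$ is small in terms of $L$. Implicit constants may depend on $N$, and we freely apply such estimates with a larger $N$. Theorems~\ref{th:main} and~\ref{th:leading} use only bounded exponents.

Let $\tilde x$ be the difference of two independent copies of $x$. Since $n\E|\tilde x|^2=2$ and $n\E H(|\tilde x|^2)\le32\d$, under \eqref{A1} we have
\begin{equation}\label{eq:trunc}
n\,\E\big(|\tilde x|^2;\ |\tilde x|\le6\sqrt\d\big)\ge1.
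\end{equation}
We denote the characteristic function of $x$ by $\phi(u)=\E e^{i\Re(xu)}$.

\subsection{Basic inequalities}

\begin{lemma}[Second moment]\label{l:second}
Let $Z$ be an $n\times n$ matrix with i.i.d.\ entries of mean $m'$ and variance at most $\sigma^2/n$, where $1/4\le\sigma^2\le2$. The sum $c_k$ of its principal $k\times k$ minors satisfies
$$\E|c_k|^2\le(1+8n^2|m'|^2)\,\sigma^{2k}\pi_k,\qquad \pi_k:=\frac{n!}{(n-k)!\,n^k}.$$
If $|m'|\le3$, then $\E|\det(Z-z)|^2\le Cn^C\sigma^{2n}e^{2nU(z/\sigma)}$ for all $z\in\C$.
\end{lemma}
\begin{proof}
Write $c_k=c_k^0+m'c_k^1$, where $c_k^0$ corresponds to the centered matrix. Distinct square-free monomials in the centered entries are orthogonal, so $\E|c_k^0|^2\le\sigma^{2k}\pi_k$.

A term of $c_k^1$ is given by a permutation of a $k$--set with one edge deleted. Deleted loops contribute $(n-k+1)c^0_{k-1}$. In the other cases the monomial determines both the permutation and the edge, so there are at most $kn^k\pi_k$ such terms, all distinct. Hence $\E|c_k^1|^2\le n(n+1)\sigma^{2k-2}\pi_k$, and $c_k^1$ is orthogonal to $c_k^0$. This proves the first bound.

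By Cauchy--Schwarz, the second bound reduces to estimating $\sum_k\pi_k|z|^{2(n-k)}$. This sum is at most $n!\,n^{-n}e^{n|z|^2}$, and for $|z|\ge1$ it is at most $(n+1)|z|^{2n}$.
\end{proof}

\begin{lemma}[Gradient bound]\label{l:grad}
Let $\DD$ be a disc of radius $r$, and let $u$ be real with $I:=\int_{2\DD}|u|<\infty$. If $\Delta u\le\nu$ or $\Delta u\ge-\nu$ on $2\DD$ for a positive measure $\nu$, then
$\int_\DD|\nabla u|\lesssim(\nu(2\DD)I)^{1/2}+I/r$.
\end{lemma}
\begin{proof}
Testing $\Delta u$ against a cutoff function gives $|\Delta u|(\frac32\DD)\lesssim\nu(2\DD)+I/r^2$. Let $u_\ell$ be a radial mollification of $u$ at scale $\ell\le r/4$. Then $\int_\DD|\nabla u_\ell|\lesssim I/\ell$. Further, $u-u_\ell$ is the convolution of $\Delta u$ with a kernel supported in a disc of radius $\ell$, whose gradient has $L^1$ norm $O(\ell)$. Thus $\int_\DD|\nabla u|\lesssim I/\ell+\ell\,|\Delta u|(\frac32\DD)$. Optimize over $\ell$.
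\end{proof}

\begin{lemma}[Small balls]\label{l:smallball}
Assume \eqref{A1}. Let $\rr$ be a row vector with independent coordinates, those in a set $J$ being copies of $x$, where $|J|\le n$. Let $Q\ge0$ be a matrix whose principal submatrix $Q_J$ satisfies $\tr Q_J\ge\alpha n$ and $\|Q_J\|\le\beta n$. If $\lambda>0$ and $\lambda Q_{jj}\le\d^{-1/2}$ for all $j\in J$, then
$$\E e^{-\lambda\,\rr Q\rr^*}\lesssim(1+\lambda\beta/4)^{-\alpha/(2\beta)}+e^{-c/\sqrt\d}.$$
\end{lemma}
\begin{proof}
Let $\zeta$ be a circular complex Gaussian vector with $\E\zeta\zeta^*=2Q$. The left side equals $\E e^{i\sqrt{2\lambda}\Re(\rr\zeta)}$, so it is at most $\E\prod_{j\in J}|\phi(\sqrt{2\lambda}\zeta_j)|$.

By \eqref{eq:trunc}, the real quadratic form $u\mapsto n\E((\Re\tilde xu)^2;|\tilde x|\le6\sqrt\d)$ has trace at least $1$. So it dominates $\frac12(\Re e^{i\theta}u)^2$ for some $\theta$. Using $1-\cos y\ge y^2/4$ for $|y|\le1$, we get $|\phi(u)|\le\exp(-(\Re e^{i\theta}u)^2/(16n))$ for $|u|\le1/(6\sqrt\d)$. The product is therefore at most $e^{-\lambda(Z-Z_1)/8}$, where
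$$Z=\frac1n\sum_{j\in J}(\Re e^{i\theta}\zeta_j)^2,\qquad Z_1=\frac1n\sum_{j\in J}|\zeta_j|^2\one_{\{72\lambda\d|\zeta_j|^2>1\}}.$$
Markov's inequality gives $\P\{\lambda Z_1>8\}\lesssim e^{-c/\sqrt\d}$. Finally, $\E e^{-\lambda Z/8}=\prod_l(1+\lambda\mu_l/4)^{-1/2}$, where the eigenvalues $\mu_l$ of $\Re Q_J/n$ lie in $[0,\beta]$ and have sum at least $\alpha$. Concavity of the logarithm finishes the proof.
\end{proof}

\section{The local law}\label{s:local}

\subsection{The bordered matrix}

Fix $\omega\in\C$. For $0\le k\le n$, let $Y=Y_k$ be the matrix indexed by $\{0,\dots,k\}$ with entries
$$Y_{00}=\omega,\qquad Y_{0j}=Y_{j0}=n^{-1/2},\qquad Y_{ij}=x_{ij}-z\one_{\{i=j\}}\quad(i,j\ge1).$$
Its law is invariant under simultaneous permutations of the indices $1,\dots,k$, which we call {\it vertices}. If $m\ne0$ and $\omega=-1/(nm)$, then $X-z$ is the Schur complement of the corner entry of $Y_n$. In this case
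\begin{equation}\label{eq:border}
\det Y_n=\omega\det(X-z),\qquad s_{\min}(X-z)\ge s_{\min}(Y_n).
\end{equation}
All estimates below are uniform in $\omega$.

For $\eta>0$ define
$$G=\begin{pmatrix}\eta&Y\\-Y^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}A&-R^*\\R&B\end{pmatrix},\qquad F=\log\det(\eta^2+Y^*Y).$$
Here $A=\eta(\eta^2+YY^*)^{-1}$, $B=\eta(\eta^2+Y^*Y)^{-1}$ and $R=Y^*A/\eta$. Put $a_j=A_{jj}$, $b_j=B_{jj}$ and $g=\frac1n\tr A=\frac1n\tr B$. We have
\begin{equation}\label{eq:ward}
\|G\|\le1/\eta,\qquad\|G\|_{HS}^2=2ng/\eta,\qquad R^*R\le A/\eta,\qquad RR^*\le B/\eta.
\end{equation}
The matrices $A/\eta$ and $B/\eta$ decrease with $\eta$, while $\eta A$ and $\eta B$ increase.

Let $k\ge1$. A prime marks a quantity built from $Y_{k-1}$ with the same $\eta$ and $\omega$, and $\E',\P'$ denote conditioning on $Y_{k-1}$. Let $\rr$ and $\cc$ be the last row and column of $Y_k$, without the diagonal entry. Set
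$$S=\eta+\rr B'\rr^*,\qquad T=\eta+\cc^*A'\cc,\qquad w=z-x_{kk}+\rr R'\cc,\qquad D=ST+|w|^2.$$
The Schur complement formula gives
\begin{equation}\label{eq:schur}
a:=a_k=\frac TD,\qquad b:=b_k=\frac SD,\qquad q:=-R_{kk}=\frac{\bar w}D,\qquad F-F'=\log D.
\end{equation}
It also shows that $G$ differs from $G'$, extended by zero, by a matrix of rank at most two. Hence
\begin{equation}\label{eq:rank}
\mbox{the trace norm of $G-G'$ is at most $4/\eta$.}
\end{equation}

Note that $\E\rr^*\rr=\E\cc\cc^*=n^{-1}\mathrm{Id}$. For any fixed matrix $Q$, orthogonality of monomials gives
\begin{equation}\label{eq:quad}
\E\Big|\sum_{i\ne j}\rr_iQ_{ij}\bar\rr_j\Big|^2\le\frac{2\|Q\|_{HS}^2}{n^2},\qquad\E|\rr Q\cc|^2=\frac{\|Q\|_{HS}^2}{n^2}.
\end{equation}
Moreover, $\E'S=\E'T=s':=\eta+g'$ and $\E'w=z+R'_{00}/n$. By \eqref{eq:ward},
\begin{equation}\label{eq:w}
\E'(|w-z|^2\mid\rr)\le\frac S{n\eta},\qquad\E'(|w-z|^2\mid\cc)\le\frac T{n\eta}.
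\end{equation}
We always have $a\le1/S$, and $a\le4T/|z|^2$ if $|w|\ge|z|/2$. Together with \eqref{eq:w}, this yields
\begin{equation}\label{eq:agivenr}
\E'(a\mid\rr)\le4|z|^{-2}\big(s'+(n\eta)^{-1}\big).
\end{equation}

\subsection{Characteristics}

Define
\begin{equation}\label{eq:K}
K=n\eta v,\qquad\rho=L\d+K^{-3/5},\qquad\eta_{\min}=Lv^{-13/3}/n.
\end{equation}
By \eqref{A2}, $\eta_{\min}\le v^3/10$. For $s>0$ put $D_s=s^2+|z|^2$ and $\Gamma(s)=s/D_s$. Given $s\in(v,4v]$, set
$$\gamma=\Gamma(s),\qquad\eta_k=s-k\gamma/n=(1-k/n)s+(k/n)\eta_n.$$
Then $D_s\ge1$ and $v/16\le\gamma\le s$. We call a pair $(k,\eta)$ {\it admissible} if $\eta=\eta_k$ for some $s\in(v,4v]$ with $\eta_n\ge\eta_{\min}$.

The number $\eta_n$ increases with $s$. It vanishes at $s=v$, exceeds $v^3/10$ at $s=1.1v$, and exceeds $3v^3$ at $s=4v$. Therefore an admissible pair stays admissible when $\eta$ is increased up to $v^3$, and $(k,\eta)$ is admissible whenever
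\begin{equation}\label{eq:adm}
1.1(1-k/n)v+\eta_{\min}\le\eta\le4(1-k/n)v+3(k/n)v^3.
\end{equation}
For admissible pairs, $Lv^{-10/3}\le K\le4nv^2$ and $\rho\le2L^{-3/5}v^2$. In particular, a factor $\rho^N$ absorbs any fixed power of $1/v$.

Let $\vartheta(y)=\min(y,\d y^2)$. We measure the flatness of the diagonals by $\Lambda=\Phi+\Theta/\rho$, where
$$\Phi=\frac1n\sum_{j=1}^k\Big(\Big|\frac{a_j}\gamma-1\Big|+\Big|\frac{b_j}\gamma-1\Big|\Big),\qquad\Theta=\frac1n\sum_{j=1}^k\Big(\vartheta\Big(\frac{a_j}\gamma\Big)+\vartheta\Big(\frac{b_j}\gamma\Big)\Big).$$
The primed versions use the same $\gamma$ and $\rho$, and sum over $j\le k-1$. By \eqref{eq:rank},
\begin{equation}\label{eq:lip}
|\Phi-\Phi'|+|\Theta-\Theta'|+|g-g'|/v\lesssim1/K,\qquad|\Lambda-\Lambda'|\lesssim1/(\rho K)\le K^{-2/5}.
\end{equation}
Finally, put $c_1=1/4000$ and $\BB=\{\min(S,T)\le\d^{1/8}v\}$.

\subsection{Adding one vertex}

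The implicit constants in this subsection do not depend on $L$.

\begin{lemma}\label{l:vertex}
Let $(k,\eta)$ be admissible, $k\ge1$, and condition on $Y_{k-1}$ with $\Lambda'\le1/10$. Then the following holds, as well as the same with $(b,T)$ in place of $(a,S)$.
\begin{enumerate}
\item $\P'\{S\le yv\}+\E'(a;S\le yv)\lesssim(\rho y)^N$ for $\d^{1/8}\le y\le c_1$.
\item $|\E'a-\Gamma(s')|\lesssim v\rho$, \ $\E'H\big((a-\Gamma(s'))/v\big)\lesssim\rho$, \ and \ $\E'\vartheta(a/\gamma)\lesssim\d+\d^{1/3}\rho$.
\item The variable $\hat q=(q-\bar z/D_{s'})\one_{\BB^c}$ satisfies $|\E'\hat q|+\E'|\hat q|^2\lesssim\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Phi'\le1/10$ and $a_0'/n\le v/K$, we have $|s'-s|\le s/5$.

(1) If $k\le n/2$, then $S\ge\eta\ge v/2$ and there is nothing to prove. Otherwise, at least $n/4$ vertices satisfy $|b_j'/\gamma-1|\le1/2$. Apply Lemma~\ref{l:smallball} to these vertices, with $Q=B'/v$, $\alpha=1/128$ and $\beta=1/K$. For $\lambda\le\d^{-1/4}$ it gives
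$$\P'\{S\le yv\}\lesssim e^{\lambda y}\Big((1+\lambda/(4K))^{-K/256}+e^{-c/\sqrt\d}\Big).$$
The choice $\lambda=1/y$ gives $O(y^N)$, as $K\ge L\ge256N$. The choice $\lambda=\min(K,\d^{-1/4})$ gives $O(e^{-\lambda/2000})=O(\rho^N)$. The geometric mean of these bounds proves the estimate for the probability. For the expectation, use $a\le1/S$ and a dyadic decomposition on $\{S>\d^{1/8}v\}$. On the complement, use \eqref{eq:agivenr} and $|z|\ge\d^3$.

(2) The diagonal part of $S-s'$ is $\gamma\sum_{j\ge1}(|\rr_j|^2-1/n)\beta_j$, where $\beta_j=b_j'/\gamma$. Split each $|\rr_j|^2\beta_j$ according to whether it exceeds $1$, and center both parts. Estimate the large parts in $L^1$ and the small parts in $L^2$, using
$n\E H(|x|^2\beta)\le\d\beta+\vartheta(\beta)$.
The off-diagonal part has second moment $O(v^2/K)$, by \eqref{eq:quad} and \eqref{eq:ward}. Hence $\E'H(S/s'-1)\lesssim\d+\Theta'+1/K\lesssim\rho$. By \eqref{eq:w}, $\E'|w-z|^2\lesssim v^2/K$. So
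$$Z:=H(S/s'-1)+H(T/s'-1)+|w-z|^2\quad\mbox{satisfies}\quad\E'Z\lesssim\rho.$$

Let $\OO$ be the event that $|S/s'-1|$, $|T/s'-1|$ and $|w-z|$ are all at most $1/4$. On $\OO$ we have $D\asymp1$, because $|z|\ge1/2$ or $v\ge1/2$. Thus, on $\OO$, the variable $(a-\Gamma(s'))/v$ equals a real-linear form in $(S/s'-1,T/s'-1,w-z)$ with bounded coefficients, plus $O(Z)$. This form has mean $O(1/K)$. On $\OO^c$, both the form and the constant $1$ are $O(Z)$.

We claim that $\E'(a/v;\OO^c)\lesssim\rho$. The event $\{S\le c_1v\}$ is covered by (1), so let $S>c_1v$. If $|w-z|\le1/4$, then $a\lesssim T+v\lesssim vZ$ on $\OO^c$. The event $\{|w-z|>1/4\}$ has probability $O(v^2/K)$, and on it $a/v\lesssim v^{-2}$. This proves the claim, and with it the first two bounds in (2).

For the third bound, $\vartheta(a/\gamma)\lesssim\d$ on $\OO$. If $S>\d^{1/8}v$, then $a/\gamma\lesssim\d^{-1/8}v^{-2}\lesssim\d^{-2/3}$, so $\vartheta(a/\gamma)\lesssim\d^{1/3}a/\gamma$. Now use the claim on $\OO^c\cap\{S>\d^{1/8}v\}$, and use (1) on $\{S\le\d^{1/8}v\}$.

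(3) The same Taylor expansion applies to $q$ on $\OO$. It suffices to check that $\E'(1/D;\OO^c\setminus\BB)\lesssim\rho$, since $|q|^2\le1/D$. If $\min(S,T)>c_1v$, then $D\gtrsim1$ for $|w-z|\le1/4$, and $D\gtrsim v^2$ always. If $\min(S,T)\le c_1v$, use $D\ge\min(S,T)^2$ and (1).
\end{proof}

\begin{prop}[Local law]\label{p:local}
If $(k,\eta)$ is admissible, then with probability $1-O(K^{-N})$,
$$\Lambda\le1/100,\qquad\Phi\lesssim\sqrt\rho+\rho/v^2,\qquad|\eta+g-s|\lesssim\rho/v.$$
\end{prop}
\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. We first show that, outside an event of probability $O(K^{-N})$, the bound $\Lambda\le1/40$ implies the three conclusions.

Write $\hat s=\eta+g$ and $\varrho=\rho/400$. Consider the following choices of variables $h_j$ and a number $\beta$:
\begin{align*}
h_j&=\pm(a_j-\Gamma(\hat s))/v,&\beta&=C\rho;\\
h_j&=\vartheta(a_j/\gamma)+\vartheta(b_j/\gamma),&\beta&=\varrho;\\
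h_j&=(|a_j-\Gamma(\hat s)|+|b_j-\Gamma(\hat s)|)/v,&\beta&=C\sqrt\rho.
\end{align*}
By Lemma~\ref{l:vertex} and \eqref{eq:lip}, in each case $\Lambda'\le1/10$ implies $\E'h_k\le\beta$ and $\E'|h_k-\beta|\lesssim\sqrt\rho$. In the second case we use that $L$ is large and $\d_0$ is small. Put $f=\frac1n\sum_{j=1}^kh_j$ and
$$\Psi=\big(\min(f-\beta,\varrho)-40\varrho\,(\Lambda-1/40)_+\big)_+.$$
Define $\Psi'$ in the same way from $Y_{k-1}$. By \eqref{eq:lip}, $\Psi=\Psi'=0$ unless both $\Lambda$ and $\Lambda'$ are at most $1/10$. Then \eqref{eq:rank} and \eqref{eq:lip} give $|\Psi-\Psi'|\le C/K$ everywhere.

Let $p\ge2$. Since $\Psi^p\le(f-\beta)\Psi^{p-1}$, exchangeability of the vertices gives
$$\E\Psi^p\le\frac kn\,\E(h_k-\beta)\Psi'^{\,p-1}+\E|h_k-\beta|\,|\Psi^{p-1}-\Psi'^{\,p-1}|.$$
The first term is nonpositive. Conditioning on $Y_{k-1}$, we bound the second by $C_pK^{-1}\sqrt\rho\,(\|\Psi\|_p+C/K)^{p-2}$. Therefore
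$$\|\Psi\|_p\le C_p(\rho^{1/4}K^{-1/2}+K^{-1})\le2C_p\,\rho K^{-1/20}.$$
It follows that $\P\{\Lambda\le1/40,\ f\ge\beta+\varrho\}\le\P\{\Psi=\varrho\}\lesssim K^{-N}$.

Suppose that $\Lambda\le1/40$ and that $f<\beta+\varrho$ for all the choices. The first choice gives $|\hat s-\eta-\frac kn\Gamma(\hat s)|\lesssim v\rho$. Subtracting the identity $s-\eta-\frac kn\Gamma(s)=0$, we get
$$|\hat s-s|\,\Big|1-\frac kn\,\frac{|z|^2-s\hat s}{D_sD_{\hat s}}\Big|\lesssim v\rho.$$
The second factor is at least $1-|z|^2/D_{\hat s}\gtrsim v^2$. So $|\hat s-s|\lesssim\rho/v$ and $|\Gamma(\hat s)-\gamma|\lesssim\rho/v$. The third choice now gives $\Phi\lesssim\sqrt\rho+\rho/v^2$, whence $\Phi\le1/200$. The second gives $\Theta\le\rho/200$. Thus $\Lambda\le1/100$.

We finish by induction along the pairs $(j,\eta_j)$, $j\le k$, with $s$ fixed. Put $K_j=n\eta_jv$. At $j=0$ we have $\Lambda=0$. Since $\eta_{j-1}/\eta_j=1+O(1/K_j)$, monotonicity in $\eta$ and \eqref{eq:lip} show that $\Lambda\le1/100$ at step $j-1$ implies $\Lambda\le1/40$ at step $j$. As $K_j=K+(k-j)\gamma v$, the total failure probability is at most
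$C\sum_{j\le k}K_j^{-N}\lesssim v^{-2}K^{1-N}\le K^{2-N}$.
\end{proof}

\subsection{Unconditional estimates}

From now on constants may depend on $L$. Let
$$\GG=\{\Lambda'\le1/10,\ |s'-s|\le C\rho/v\}.$$
This event depends only on $Y_{k-1}$. By Proposition~\ref{p:local} and \eqref{eq:lip}, $\P(\GG^c)\lesssim K^{-N}$.

\begin{cor}\label{cor:uncond}
Let $(k,\eta)$ be admissible and $k\ge1$. Then:
\begin{enumerate}
\item $\|g\|_N+\|s'\|_N\lesssim v$.
\item $\P\{S\le yv\}+\E(a;S\le yv)\lesssim(\rho y)^N$ for $\d^{1/8}\le y\le c_1$, and similarly for $(b,T)$. In particular, $\P(\BB)\lesssim\d^N$ and $\E(|q|^4;\BB^c)\lesssim v^{-4}$.
\item If $|z|\ge1/2$, then $\E q=\bar z+O(v^2)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For $1\le\lambda\le v^3/\eta$, the pair $(k,\lambda\eta)$ is admissible and $g(\eta)\le\lambda g(\lambda\eta)$. Hence $\P\{g>C\lambda v\}\lesssim(\lambda K)^{-N}$. For larger $\lambda\ge1$, this probability is $O((nv^4)^{-N})=O(n^{-N/3})$. Also, $g\le2/\eta\le2n$ always. Integrate these tails and use \eqref{eq:lip}.

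(2) Lemma~\ref{l:vertex} gives $\P\{S\le yv\}\lesssim(\rho y)^N+K^{-N}\lesssim\rho^N$. We also need the bound $O(y^N)$, for which we may assume $y\le c_1^2$. If $\eta/\sqrt y\le v^3$, use $S(\eta)\ge\sqrt y\,S(\eta/\sqrt y)$ and apply the preceding estimate at $\eta/\sqrt y$. Otherwise $K\ge nv^4\sqrt y\gtrsim n^{1/4}$, so $K^{-N}\lesssim y^N$. The bound for $\E(a;S\le yv)$ follows as in Lemma~\ref{l:vertex}, using (1) and Cauchy--Schwarz in \eqref{eq:agivenr}. For the last claim, note that $|q|\le1/\min(S,T)$.

(3) On $\GG\setminus\BB$, use Lemma~\ref{l:vertex}(3) and $D_{s'}=1+O(v^2)$. On $\GG^c\setminus\BB$, use (2) and H\"older's inequality. On $\BB$ we have $|q|\le4$ if $|w-z|\le1/4$. By \eqref{eq:w}, $\E(1/\min(S,T);\BB,\,|w-z|>1/4)\lesssim\P(\BB)/(n\eta)$.
\end{proof}

\section{The gradient of the regularized potential}\label{s:gradient}

In this section, derivatives in $z$ are taken with $\eta$ and $\omega$ frozen. Let $\Pi$ be the projection onto the coordinates $j\ge1$, and let $E=\left(\begin{smallmatrix}0&\Pi\\0&0\end{smallmatrix}\right)$. Then $\partial F=-\tr(GE)=-\tr(R\Pi)$ and $\partial G=GEG$. That is,
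$$\partial A=A\Pi R,\qquad\partial B=R\Pi B,\qquad\partial R=R\Pi R,\qquad\partial(R^*)=-A\Pi B.$$
Put $\kappa:=\partial\bar\partial F=\tr(A\Pi B\Pi)\ge0$. By \eqref{eq:ward},
\begin{equation}\label{eq:kappa}
\mbox{each of these four matrices has Hilbert--Schmidt norm at most $\sqrt\kappa/\eta$.}
\end{equation}
The function $F$ is subharmonic, and $F-2k\log|z|$ converges as $z\to\infty$. Hence
\begin{equation}\label{eq:mass}
\int_\C\kappa=\pi k,\qquad\partial F(z)=\frac1\pi\int_\C\frac{\kappa(\lambda)\,d^2\lambda}{z-\lambda},\qquad\int_{|z|<\d^3}|\partial F|\lesssim n\d^3.
\end{equation}

Fix $z_0$ with $v_0^2:=1-|z_0|^2\ge\e^{0.51}$, and let $\DD$ be the disc with center $z_0$ and radius $v_0^2/100$. We call such discs {\it inner}. On $4\DD$ we have $0.92\le v^2/v_0^2\le1.08$. Let $\eta_*$ be twice the value of $\eta_{\min}$ at $z_0$, and put $\DD_*=\DD\setminus\{|z|<\d^3\}$.

\begin{lemma}\label{l:curv}
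For $k\le n$, $\eta=2(1-k/n)v_0+\eta_*$ and any fixed $\omega$, we have $\E\int_{2\DD}\kappa\lesssim n|\DD|$.
\end{lemma}
\begin{proof}
If $v_0\ge1/2$ or $k=0$, use \eqref{eq:mass}. Otherwise $|z|\ge1/2$ on $4\DD$, and \eqref{eq:adm} holds there. By exchangeability and Corollary~\ref{cor:uncond}, $\E\partial F=k\E q=k\bar z+O(nv_0^2)$. Let $\chi\ge\one_{2\DD}$ be a bounded cutoff function supported in $4\DD$, with $|\nabla\chi|\lesssim v_0^{-2}$. Then
$\E\int\chi\kappa=-\int\bar\partial\chi\cdot\E\partial F=k\int\chi+O(n|\DD|)$.
\end{proof}

For $z\in\DD_*$, choose $s$ so that $\eta_n=\eta_*$. Put
$$\zeta=\bar z/D_s,\qquad\omega_k=\omega+(1-k/n)\zeta.$$
Let $\partial F_k$ be the value of $\partial F$ for $Y_k$ with parameters $\eta_k$ and $\omega_k$. Thus $\partial F_0=0$, and $F_n$ has the parameters $\eta_*$ and $\omega$, which do not depend on $z$.

\begin{prop}\label{p:flow}
For $0\le l<n$,
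$$\E\int_{\DD_*}\big|\partial F_n-\partial F_l-(n-l)\bar z\big|\lesssim n|\DD|\,v_0^{-5/3}\Big(\d\sqrt{1-l/n}+\d^2+n^{-1/2}\Big).$$
\end{prop}
\begin{proof}
Fix $k$. Primed quantities now refer to $Y_{k-1}$ with parameters $\eta=\eta_k$ and $\omega_k$. Put
$$\Xi^2=\frac{v\kappa'}{n\eta}=\frac{v^2\kappa'}K,\qquad W_1=\rr(\partial R')\cc,\qquad W_2=\cc^*\partial(R'^*)\rr^*.$$
By \eqref{eq:quad} and \eqref{eq:kappa}, $\E'|W_i|^2\le\Xi^2/K$. Our aim is the decomposition
\begin{equation}\label{eq:dec}
\partial F_k-\partial F_{k-1}-\zeta=P_k+M_k,\qquad\E'M_k=0,
\end{equation}
where $M_k$ is determined by $Y_k$ and
\begin{equation}\label{eq:PM}
\E|P_k|\lesssim\rho+\frac\rho v\|\Xi\|_2+\frac{\d^2v}{n\eta^2},\qquad\E|M_k|^2\lesssim\rho\,(1+\|\Xi\|_2^2).
\end{equation}

\smallskip\noindent{\it Step 1: the increment.}
By \eqref{eq:schur},
$$\partial F_k-\partial F'=a\,\partial S+b\,\partial T+q(1+W_1)+\bar qW_2.$$
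Let $\tilde G$ be the resolvent at step $k-1$. Then $\tilde G^{-1}=G'^{-1}+\mathsf D$, where $\mathsf D$ changes $\eta$ by $\gamma/n$ and $\omega$ by $\zeta/n$, so that $\|\mathsf D\|\lesssim1/n$. The resolvent identity gives
$$\partial F'-\partial F_{k-1}=-\tr(\mathsf D\,\partial G')+\tr(\mathsf D\tilde G\mathsf D\,\partial G').$$
Since $\|\tilde G\|_{HS}\le2\|G'\|_{HS}$, the last term is $O(\Xi\sqrt{s'/v}/K)$ by \eqref{eq:ward} and \eqref{eq:kappa}. By Corollary~\ref{cor:uncond}(1), it can be included in $P_k$. The parameters were chosen so that
$$\tr(\mathsf D\,\partial G')=\gamma\E'\partial S+\gamma\E'\partial T+\zeta\E'W_1+\bar\zeta\E'W_2.$$
The rest of the left side of \eqref{eq:dec} is therefore the sum of
$$a\,\partial S-\gamma\E'\partial S,\qquad b\,\partial T-\gamma\E'\partial T,\qquad\zeta(W_1-\E'W_1)+\bar\zeta(W_2-\E'W_2),$$
and $I:=(q-\zeta)(1+W_1)+(\bar q-\bar\zeta)W_2$. The third expression goes into $M_k$. The first two are symmetric, so it remains to treat the first one and $I$.

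\smallskip\noindent{\it Step 2: the term $a\,\partial S-\gamma\E'\partial S$.}
Let $Q=R'\Pi B'\Pi R'^*$. Then $\frac1n\tr Q\le\Xi^2/v$, and Cauchy--Schwarz gives
$$|\partial S|^2\le S\,\rr Q\rr^*,\qquad|(\partial B')_{jj}|^2\le b_j'Q_{jj}.$$
In particular, $a|\partial S|\le(a\,\rr Q\rr^*)^{1/2}$ and $|\E'\partial S|\le\Xi\sqrt{s'/v}$. By Corollary~\ref{cor:uncond}, the variables $a\,\partial S\,\one_{\GG^c\cup\{S\le c_1v\}}$ and $\gamma\one_{\GG^c}\E'\partial S$ have $L^1$ norm $O(\rho\|\Xi\|_2)$. So we may work on $\GG$ and replace $a$ by $\tilde a=a\one_{\{S>c_1v\}}$. Lemma~\ref{l:vertex} gives
\begin{equation}\label{eq:atilde}
\tilde a\lesssim1/v,\qquad|\E'\tilde a-\gamma|\lesssim\rho/v,\qquad\E'|\tilde a-\E'\tilde a|^2\lesssim\rho.
\end{equation}
For the last bound we used $(\tilde a-\Gamma(s'))^2\lesssim H((\tilde a-\Gamma(s'))/v)$.

Call a vertex $j\le k-1$ {\it heavy} if $b_j'>2/(c_1v)$, and put $u=\frac1{nv}\sum_{j\text{ heavy}}b_j'$. Replacing $\eta_k$ by $\eta_{k-1}$ changes $b_j'$ by at most a factor $2$. Since $b\le1/T$, exchangeability and Corollary~\ref{cor:uncond}(2) at $(k-1,\eta_{k-1})$ give $\E u\lesssim\rho^2$.

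Write $\partial S=\E'\partial S+Z_1+Z_2$. Here $Z_1$ is the centered sum of the terms $|\rr_j|^2(\partial B')_{jj}$ for which $j$ is heavy or $|\rr_j|>1$. Thus $Z_2$ consists of the other centered diagonal terms and the off-diagonal part. By Cauchy--Schwarz, \eqref{eq:quad} and \eqref{eq:kappa},
$$\E'|Z_1|\lesssim\Xi(\d+\sqrt u),\qquad\E'|Z_2|^2\lesssim\frac\d{nv}\tr Q+\frac{\Xi^2}K\lesssim\frac{\rho\,\Xi^2}{v^2}.$$
Now
\begin{align*}
\tilde a\,\partial S-\gamma\E'\partial S={}&\big[(\tilde a-\E'\tilde a)\E'\partial S+(\E'\tilde a)Z_2\big]\\
&+\big[(\E'\tilde a-\gamma)\E'\partial S+\tilde aZ_1+(\tilde a-\E'\tilde a)Z_2\big].
\end{align*}
By \eqref{eq:atilde} and $\E'\tilde a\lesssim v$, the first bracket is centered and has conditional variance $O(\rho\,\Xi^2)$. The second has conditional $L^1$ norm $O(\Xi(\rho+\sqrt u)/v)$. Both agree with \eqref{eq:PM}.

\smallskip\noindent{\it Step 3: the term $I$.}
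On $\GG$ we have $|\bar z/D_{s'}-\zeta|\lesssim v|s'-s|\lesssim\rho$. By Lemma~\ref{l:vertex}(3), the variable $(q-\zeta)\one_{\GG\setminus\BB}$ has conditional mean and conditional second moment $O(\rho)$. We put its centered part into $M_k$ and its mean into $P_k$. Its products with $W_1$ and $W_2$ have $L^1$ norm $O(\sqrt{\rho/K}\,\|\Xi\|_2)=O(\rho\|\Xi\|_2)$.

On $\GG^c\setminus\BB$, H\"older's inequality and Corollary~\ref{cor:uncond}(2) bound the $L^1$ norm of $I$ by $C\rho(1+\|\Xi\|_2)$. The same bound holds on $\BB\cap\{|w|\ge|z|/2\}$, where $|q|\le2\d^{-3}$. It also holds on $\BB$ for the terms containing $\zeta$.

There remains the event $\BB\cap\{|w|<|z|/2\}$. By \eqref{eq:w}, its probability is at most $C\d^{-6}\P(\BB)v/(n\eta)\lesssim\d^2v/(n\eta)$. By \eqref{eq:ward}, each of $1$, $|W_1|$ and $|W_2|$ is at most $\sqrt{ST}/\eta$, while $|q|\le1/\sqrt{ST}$. So this event contributes $O(\d^2v/(n\eta^2))$. This proves \eqref{eq:PM}.

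\smallskip\noindent{\it Step 4: summation.}
Let $\eta^\circ=2(1-\frac{k-1}n)v_0+\eta_*$ and $\omega^\circ=\omega+(1-k/n)\bar z_0$. On $\DD_*$ we have $\eta_k\asymp\eta^\circ$ and $|\omega_k-\omega^\circ|\lesssim\eta^\circ$. Passing to these parameters changes the forms $\eta^2+Y^*Y$ and $\eta^2+YY^*$, and hence $\kappa'$, by bounded factors. By Lemma~\ref{l:curv},
$$\int_{\DD_*}\|\Xi\|_2^2\lesssim|\DD|\,nv_0^2/K_k,\qquad\mbox{where }K_k\asymp v_0^{-10/3}+(n-k)v_0^2.$$
Write $\rho_k=L\d+K_k^{-3/5}$. Summing over $l<k\le n$, we have
\begin{gather*}
\sum\rho_k\lesssim(n-l)\d+n^{2/5}v_0^{-6/5},\qquad\sum\rho_k\sqrt{n/K_k}\lesssim\d\sqrt{n(n-l)}/v_0+\sqrt n\,v_0^{-5/3},\\
\sum\d^2nv_0^3/K_k^2\lesssim n\d^2,\qquad\sum\rho_k(1+nv_0^2/K_k)\lesssim n(1+\d\log n)\lesssim n+n^2\d^4.
\end{gather*}
The first three sums control the average of $\sum\E|P_k|$ over $\DD_*$. The fourth controls the average of $\E|\sum M_k|^2=\sum\E|M_k|^2$. Finally, \eqref{A2} gives
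$n|\zeta-\bar z|\le n\eta_*/s\lesssim v_0^{-16/3}\lesssim\sqrt n\,v_0^{-5/3}$.
\end{proof}

\section{Spread null vectors cannot be structured}\label{s:structure}

There is $\alpha\in[1/n,6\sqrt\d]$ with $\P\{|\tilde x|\ge\alpha\}\ge1/(\alpha n)$. Otherwise, integrating the tail would bound the left side of \eqref{eq:trunc} by $1/n+12\sqrt\d<1$. Fix such an $\alpha$.

Let $\hat x$ equal $0$ or $\tilde x$, each with probability $1/2$, and let $\hat x_j$ be independent copies of it. Then $p_1:=\P\{|\hat x|\ge\alpha\}\ge1/(2\alpha n)$. The characteristic function of $\hat x$ is $\hat\phi=(1+|\phi|^2)/2\ge|\phi|$. Let $\Upsilon$ be a planar Cauchy variable, so that $\E e^{i\Re(y\Upsilon)}=e^{-|y|}$. For $\nu=(\nu_0,\dots,\nu_n)$, $J\subset[n]$ and $s>0$, put
$$\LL_s(\nu,J)=\E\exp\Big(-\frac1s\Big|\sum_{j\in J}\hat x_j\nu_j\Big|\Big)=\E\prod_{j\in J}\hat\phi(\nu_j\Upsilon/s),\qquad\LL_s(\nu)=\LL_s(\nu,[n]).$$
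This quantity increases with $s$ and decreases with $J$. For every $y\in\C$,
\begin{equation}\label{eq:L}
\E\exp\Big(-\frac1s\Big|\sum_{j=1}^nx_{1j}\nu_j-y\Big|\Big)\le\LL_s(\nu),\qquad|\LL_s(\nu)-\LL_s(\nu')|\le\frac1s\max_{j\ge1}|\nu_j-\nu_j'|.
\end{equation}

\begin{lemma}[Covering the coordinates]\label{l:cover}
Suppose that $\LL_s(\nu)\ge e^{-h}\ge\alpha^{2N}$. Then there are $J\subset[n]$ with $|J|\le4hn\sqrt\alpha$ and $M\le1+C\alpha^{1/4}e^h$ points, determined by $s$, $J$ and $\nu|_J$, such that each $\nu_j$ with $j\in[n]\setminus J$ is within $s\alpha^{-7N}$ of one of these points.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor\alpha^{-1/4}\rfloor$. Start from $J=\emptyset$, and add indices as long as some addition multiplies $\LL_s(\nu,J)$ by a factor less than $1-p_1/(2\ell^2)$. The process stops with $|J|\le2\ell^2h/p_1\le4hn\sqrt\alpha$.

Let $\E_J$ denote expectation after the law of $\Upsilon$ is reweighted by $\prod_{j\in J}\hat\phi(\nu_j\Upsilon/s)$ and normalized. Define
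$$d(y)^2=\E_J\big|1-e^{i\Re(\hat xy\Upsilon/s)}\big|^2=2-2\E_J\hat\phi(y\Upsilon/s).$$
The function $d$ is subadditive. By the stopping rule, all $\nu_j$ with $j\in[n]\setminus J$ belong to $\Sigma=\{d\le\sqrt{p_1}/\ell\}$.

We claim that an $(s/\alpha)$--separated set $P\subset\{d\le\sqrt{p_1}\}$ has at most $Ce^h$ points. Averaging $d^2$ over $P$, we find a value $t$ of $\hat x$, with $|t|\ge\alpha$, such that $\sum_{y\in P}\E_J\cos\Re(ty\Upsilon/s)\ge|P|/2$. This means that
$$\frac{|P|}2\LL_s(\nu,J)\le\E\sum_{y\in P}\exp\Big(-\frac1s\Big|ty+\sum_{j\in J}\hat x_j\nu_j\Big|\Big).$$
The right side is $O(1)$, since the points $ty$ are $s$--separated. The claim follows.

Now let $y_1,\dots,y_M\in\Sigma$ be $s\alpha^{-7N}$--separated, where $M\le\alpha^{-3N}$. With positive probability, projection onto a random direction shrinks no distance between them by more than a factor $M^2$. Fix such a direction, and order the points by their projections. Consider the points $iy_M+(\ell-1-i)y_1+y_j$ with $0\le i<\ell$ and $1\le j<M$, together with $\ell y_M$. They lie in $\{d\le\sqrt{p_1}\}$, and their projections are $(s/\alpha)$--separated. By the claim, $\ell(M-1)+1\le Ce^h$.

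This forces $M<\alpha^{-3N}/2$, so the restriction on $M$ may be dropped. A maximal $s\alpha^{-7N}$--separated subset of $\Sigma$ has the required properties.
\end{proof}

\begin{prop}\label{p:structure}
There is $s_0\ge e^{-C_N\log^2n}$ such that the following holds with probability $1-O(\alpha^N)$. Let $\nu$ be any vector with $\|\nu\|^2=n$ which is annihilated by rows $1,\dots,n-1$ of $Y_n$, and such that $|\nu_j|\ge\alpha^N$ for at least $\alpha^Nn$ indices $j\ge1$. Then $\LL_{s_0}(\nu)\le\alpha^N$.
\end{prop}
\begin{proof}
Let $X^0=(x_{ij})$. We control it through its $\ell_\infty\to\ell_1$ norm; compare \cite{ReT}. Symmetrization and the maximal inequality for $4^n$ Rademacher sums give $\E\|X^0\|_{\infty\to1}\lesssim\sqrt n\,\E\|X^0\|_{HS}\le n$. So we may restrict to the event $\|X^0\|_{\infty\to1}\le n\alpha^{-N}$.

\smallskip\noindent{\it Choice of scale.}
Put $s_i=\alpha^{10Ni}$ and $h_i=-\log\LL_{s_i}(\nu)$ for $i\ge1$. Take $j_0=\min(\lceil\alpha^Nn\rceil,\lceil1/p_1\rceil)$ indices with $|\nu_j|\ge\alpha^N$. Let $Z$ be the sum over these indices of
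$\E\big(1-\cos\Re(\hat x\nu_j\Upsilon/s_1);\,|\hat x|\ge\alpha\mid\Upsilon\big)$.
Then $0\le Z\le4$, $\E Z\gtrsim j_0p_1$ and $\LL_{s_1}(\nu)\le\E e^{-Z}$. Consequently,
\begin{equation}\label{eq:h1}
h_1\gtrsim j_0p_1\gtrsim\max\big(\alpha^N,1/(\alpha n)\big).
\end{equation}
Let $c_0=1/(100N)$, $I=\lceil C_N\log(1/\alpha)\rceil$ and $s_0=s_I$. Suppose that $\LL_{s_0}(\nu)>\alpha^N$. If $C_N$ is large, \eqref{eq:h1} implies that $h_i\ge(1-c_0)h_{i+1}$ for some $i<I$. Let $h$ be the least integer power of $1+c_0$ with $h\ge h_{i+1}$. Writing $s=s_{i+1}$, we have
$$\LL_s(\nu)\ge e^{-h},\qquad\LL_{s_i}(\nu)\le e^{-(1-2c_0)h},\qquad e^{(1+c_0)h}\le\alpha^{-2N}.$$
There are $O(\log^2(1/\alpha))$ possible pairs $(i,h)$. Fix one.

\smallskip\noindent{\it The net.}
Round $\nu_0/\sqrt n,\nu_1,\dots,\nu_n$ towards zero on a square grid of mesh $s\alpha^{4N}/2$, obtaining $\nu'$. By \eqref{eq:L} and \eqref{eq:h1}, $\LL_s(\nu')\ge e^{-(1+c_0)h}$. Apply Lemma~\ref{l:cover} to $\nu'$. Replace each coordinate in $[n]\setminus J$ by the nearest of the $M$ points, and call the result $\nu''$.

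We have $|J|\le5hn\sqrt\alpha$, and this bound is at least $1$ by \eqref{eq:h1}. Since $\|\nu'\|^2\le n$, the number of triples $(J,\nu'|_J,\nu_0')$ is at most
$$\exp\big(C_Nhn\sqrt\alpha\log^2(1/\alpha)\big)\le e^{c_0hn}.$$
Either $M=1$ or $M\le2C\alpha^{1/4}e^{(1+c_0)h}$. In both cases $M\le e^{(1-10c_0)h}$, because $e^{11c_0h}\le\alpha^{-0.22}$. Hence $\nu''$ belongs to a deterministic set of size at most $e^{(1-9c_0)hn}$.

\smallskip\noindent{\it The union bound.}
The coordinates $j\ge1$ of $\nu$ and $\nu''$ differ by at most $2s\alpha^{-7N}$. The same is true of their zeroth coordinates divided by $\sqrt n$. Therefore
$$\LL_{s_i}(\nu'')\le e^{-(1-2c_0)h}+2\alpha^{3N}\le e^{-(1-3c_0)h},\qquad\sum_{j=1}^{n-1}|(Y_n\nu'')_j|\le6ns\alpha^{-8N}\le c_0hn\,s_i.$$
Fix $\nu''$ satisfying the first inequality. By \eqref{eq:L}, independence of the rows and Markov's inequality, the second holds with probability at most
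$e^{c_0hn}\LL_{s_i}(\nu'')^{n-1}\le e^{-(1-5c_0)hn}$.
The union over $\nu''$ has probability at most $e^{-4c_0hn}$, which is at most $e^{-c/\alpha}$ by \eqref{eq:h1}. Summing over $(i,h)$ completes the proof.
\end{proof}

\section{The smallest singular value}\label{s:smin}

\begin{prop}\label{p:smin}
Assume \eqref{A1}--\eqref{A2}. For any $\omega$ and $0<y<1$,
$$\P\{s_{\min}(Y_n)\le e^{-C_N\log^2n}\}\lesssim\d^N,\qquad\P\{s_{\min}(Y_n)\le y/n\}\lesssim v^{-8}(y+\d)^{1/50}.$$
\end{prop}
\begin{proof}
We may assume $N\ge3$. Let $Y=Y_n$ and $\eta=\eta_{\min}$. Take $\theta\in[\d^N,c_2v^4]$, where $c_2$ is a small constant, so that $1\le n\eta\le\theta^{-2}/2$. Let $Y^0=X^0-z$ and $e=n^{-1/2}(1,\dots,1)^\top$. Denote by $\mathcal E$ the event
$$\|Y^0e\|,\ \|(Y^0)^*e\|\le\theta^{-1},\qquad\eta\sum_{j=1}^n\big(a_j\one_{\{a_j>1/\theta\}}+b_j\one_{\{b_j>1/\theta\}}\big)\le\theta^3.$$
Corollary~\ref{cor:uncond}(2), applied at the level $\max(\sqrt\theta,\d^{1/8})$ with a large exponent, gives $\E(a;S<\theta)\lesssim\theta^{10}$. By Markov's inequality, $\P(\mathcal E^c)\lesssim\theta^2$.

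\smallskip\noindent{\it Almost null vectors are spread.}
Let $\mathcal S$ be the span of the right singular vectors of $Y$ with singular values below $\eta$. Assume $\mathcal E$, and let $f=(f_0,f')\in\mathcal S$ be a unit vector. From $\|f_0e+Y^0f'\|\le\eta$ we get $|f_0|\le\eta+\|f'\|/\theta$. Hence $\|f'\|\ge\theta/2$.

Also $|f_j|^2\le2\eta b_j$. So the vertices with $b_j>1/\theta$ contribute at most $2\theta^3\le\theta^2/8$ to $\|f'\|^2$, while the others satisfy $n|f_j|^2\le\theta^{-3}$. It follows that
\begin{equation}\label{eq:spread}
\mbox{at least $\theta^6n$ vertices satisfy $b_j\le1/\theta$ and $\theta/4\le\sqrt n|f_j|\le\theta^{-3/2}$.}
\end{equation}
The same holds for left singular vectors, with $a_j$ in place of $b_j$.

\smallskip\noindent{\it Reduction to a distance.}
Let $\nu^{(n)}$ be a vector of norm $\sqrt n$ annihilated by all rows of $Y$ except row $n$, chosen as a function of these rows. Define $\nu^{(i)}$ by exchanging the vertices $i$ and $n$. Call $\nu$ {\it spread} if $\theta^2\le|\nu_j|\le\theta^{-2}$ for at least $\theta^7n$ vertices.

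Suppose that $\mathcal E$ holds and $s_{\min}(Y)\le y/n$, where $y\le\theta^{20}$. Let $u$ be a unit left singular vector for $s_{\min}(Y)$. Let $i$ be one of the vertices given by \eqref{eq:spread} for $u$. Then
$$|(Y\nu^{(i)})_i|\le\sqrt n\,s_{\min}(Y)/|u_i|\le4y/\theta.$$
If $Y$ is singular, this shows that $\nu^{(i)}\in\mathcal S$. Otherwise $\nu^{(i)}$ is parallel to $Y^{-1}e_i$, whose norm is at least $\theta\sqrt n/(4y)$. The component of $Y^{-1}e_i$ orthogonal to $\mathcal S$ has squared norm at most $2a_i/\eta\le2n/\theta$. In both cases $\nu^{(i)}/\sqrt n$ is within $2\theta^{18}$ of a unit vector in $\mathcal S$. By \eqref{eq:spread}, $\nu^{(i)}$ is spread. Averaging over $i$, we obtain
\begin{equation}\label{eq:dist}
\P\{s_{\min}(Y)\le y/n\}\lesssim\theta^2+\theta^{-6}\,\P\big\{\nu^{(n)}\mbox{ is spread},\ |(Y\nu^{(n)})_n|\le4y/\theta\big\}.
\end{equation}

For the first assertion, take $\theta=\d^N$ and apply Proposition~\ref{p:structure} with exponent $20N$. Note that $\alpha^{20N}\le\theta^9$. Choose $y=\min(\theta s_0/4,\theta^{20})$ and condition on all rows except the last. By \eqref{eq:L}, the probability on the right of \eqref{eq:dist} is $O(\theta^9)$.

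For the second assertion, take $\theta=(y+\d)^{1/100}$. We may assume $\theta\le c_2v^4$, since otherwise the bound is trivial. Condition as before, and view $|(Y\nu^{(n)})_n|^2$ as a rank one quadratic form in $(1,x_{n1},\dots,x_{nn})$. Apply Lemma~\ref{l:smallball} with $\lambda=\theta^{-40}$ and with $J$ the set of vertices witnessing that $\nu^{(n)}$ is spread. Here $\tr Q_J=\|Q_J\|\ge\theta^{11}n$. So the probability on the right of \eqref{eq:dist} is $O(\theta^{14})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smin}]
Increasing $C_N$, we may assume \eqref{A1}. For $m\ne0$, combine Proposition~\ref{p:smin} with \eqref{eq:border}. The case $m=0$ follows by letting $m\to0$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Put $h=U_X-U$, so that $\Delta h=2\pi(\mu_X-\mu)$.

\subsection{The lower bound}

Testing against the distance to the spectrum gives $\|\mu_X-\mu\|_W\gtrsim n^{-1/2}$. Testing against a linear function gives $\E\|\mu_X-\mu\|_W\ge|\E\tr X|/n=|m|$. It remains to obtain the term $\d$, and we may assume $|m|\le1$ and $n\ge2$.

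Let $\d_1=\psi(1)\in[\d/2,\d]$. Let $\mathbb Q$ be the probability measure whose density with respect to $\P$ is proportional to $\prod_{i,j}(1+|x_{ij}|^2)^{-1}$. We have $\E(1+|x|^2)^{-1}=1-(1-\d_1)/n$, and $\log(1+y)-\frac y{1+y}\le\frac{y^2}{2(1+y)}$ for $y\ge0$. Hence
$$\E\log\frac{d\P}{d\mathbb Q}\le n^2\,\E\Big(\log(1+|x|^2)-\frac{|x|^2}{1+|x|^2}\Big)\le\frac{n\d_1}2.$$
Under $\mathbb Q$, the entries of $X$ are i.i.d. Their mean has modulus at most $3$, and their variance is at most $\sigma^2/n$, where $\sigma^2=1-\frac34\d_1+\frac2n$. By Jensen's inequality and Lemma~\ref{l:second}, for $|z|\le1/4$,
$$2\E U_X(z)\le\frac1n\log\E_{\mathbb Q}|\det(X-z)|^2+\frac{\d_1}2\le\frac{|z|^2}{\sigma^2}-1+\log\sigma^2+\frac{\d_1}2+\frac{C\log n}n.$$
The function $t\mapsto|z|^2/t+\log t$ has derivative at least $15/16$ on $[1/4,1]$. Therefore $2\E h(z)\le-\frac{13}{64}\d_1+C\log n/n$. Test against the average of $\log|\cdot-z|$ over $|z|\le1/4$, which is a $4$--Lipschitz function. This gives $\E\|\mu_X-\mu\|_W\ge c\d-C\log n/n$. Together with the bound $cn^{-1/2}$, it proves the lower estimate in Theorem~\ref{th:main}.

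\subsection{The edge and the exterior}

The sum of the moduli of the eigenvalues is at most the trace norm. Hence $\E\|\mu_X-\mu\|_W\le2+|m|$, and for the upper bound we may assume \eqref{A1} and $|m|\le1$. By continuity we may also assume $m\ne0$.

Let $f$ be $1$--Lipschitz with $f(0)=0$. Cutting it off between the radii $2$ and $3$ and integrating by parts, we get
\begin{equation}\label{eq:W}
\|\mu_X-\mu\|_W\lesssim\int_{|z|\le3}|\nabla h|+\int_{|\lambda|>2}|\lambda|\,d\mu_X.
\end{equation}
Let $\bar h(r)$ be the mean of $h$ over the circle $|z|=r$. For $r\ge1$ it equals $\int\log_+(|\lambda|/r)\,d\mu_X\ge0$. For $r\ge3/2$, Jensen's inequality, Parseval's identity and Lemma~\ref{l:second} give
$$\E\bar h(r)\le\frac1{2n}\log\sum_{k=0}^n\E|c_k|^2r^{-2k}\le\frac1{2n}\log\Big(1+\frac{C(1+n^2|m|^2)}{r^2}\Big).$$
Integrating over $r\ge3/2$, we obtain
\begin{equation}\label{eq:tail}
\E\int_{|\lambda|>2}|\lambda|\,d\mu_X\lesssim1/n+|m|.
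\end{equation}

Lemma~\ref{l:second} also gives $\E h_+(z)\lesssim\log n/n$ for every $z$. For $1/2\le r\le1$, we have $\bar h(r)\ge\log r-(r^2-1)/2\ge-C(1-r)^2$. So for $r\ge1/2$, the mean of $\E|h|$ over the circle of radius $r$ is $O(\log n/n+(1-r)_+^2)$.

Let $r_0=\e^{0.51}$. Cover the annulus $||z|-1|\le r_0$ by $O(1/r_0)$ discs of radius $r_0$ centered in it, whose doubles have bounded overlap. Since $\Delta h\ge-2$, Lemma~\ref{l:grad} and Cauchy--Schwarz bound the expected integral of $|\nabla h|$ over the annulus by $C(r_0\cdot r_0^3)^{1/2}+Cr_0^3/r_0$.

Cover the region $1+r_0\le|z|\le3$ in the same way by discs of radius $(|z|-1)/4$. There $\Delta h\ge0$, and Lemma~\ref{l:grad} gives the bound $C\log^2n/n$. Altogether,
\begin{equation}\label{eq:edge}
\E\int_{1-r_0\le|z|\le3}|\nabla h|\lesssim\e^{1.02}+\log^2n/n.
\end{equation}

\subsection{Removing the regularization}

Let $\DD$ be an inner disc and $\omega=-1/(nm)$. Let $F_n$ be as in Section~\ref{s:gradient}, and put $u=F_n-\log|\det Y_n|^2\ge0$. By \eqref{eq:border}, $2nU_X=F_n-u-\log|\omega|^2$.

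\begin{lemma}\label{l:remove}
We have $\E\int_\DD|\nabla u|\lesssim n|\DD|\,v_0^{-7/4}(n^{-1/2}+\d^{3/2})$.
\end{lemma}
\begin{proof}
Let $s_j$ be the singular values of $Y_n$, and let $\eta=\eta_*$. Comparing each term with $\eta^2/(\eta^2+s_j^2)$, we get
$$u=\sum_j\log(1+\eta^2/s_j^2)\le2n\eta g\,\big(1+\log(1+\eta^2/s_{\min}^2)\big).$$
Let $z\in2\DD$ with $|z|\ge\d^3$, and let $\Omega_z=\{s_{\min}>e^{-C_N\log^2n}\}$. By Corollary~\ref{cor:uncond}(1), $\|n\eta g\|_2\lesssim v_0^{-10/3}$. Raising the second bound of Proposition~\ref{p:smin} to the power $1/80$ gives $\P\{s_{\min}\le y/n\}\lesssim v_0^{-1/10}(y+\d)^c$. Integrate this tail and apply Cauchy--Schwarz:
$$\E(u;\Omega_z)\lesssim v_0^{-7/2}(1+\d^{c/2}\log^2n)\lesssim v_0^{-7/2}(1+n\d^3).$$
For the last step, consider the cases $\d\le n^{-1/4}$ and $\d>n^{-1/4}$.

Next, $\E\int_{2\DD}(u/n)^2\lesssim1$. Indeed, $|\omega|\ge1/n$, so Hadamard's inequality gives $F_n-\log|\omega|^2\lesssim n\log(2+\|X^0\|_{HS}^2/n)$. The negative part of any logarithmic potential of a probability measure has bounded $L^2$ norm on the unit disc.

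By Cauchy--Schwarz, the events $\Omega_z^c$ contribute $O(n(|\DD|\d^N)^{1/2})$ to $\E\int_{2\DD}u$. The set $|z|<\d^3$ contributes $O(n\d^3)$, and it meets $2\DD$ only if $|\DD|\asymp1$. Thus
$$\E\int_{2\DD}u\lesssim n|\DD|\,v_0^{-7/2}(n^{-1}+\d^3).$$
Now $\Delta u\le4\kappa$. Apply Lemmas~\ref{l:grad} and~\ref{l:curv}. The second term in Lemma~\ref{l:grad} is dominated by the first, since $\e v_0^{-15/4}\le1$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

In the unit disc, $2\partial U=\bar z$. So Proposition~\ref{p:flow} with $l=0$, together with \eqref{eq:mass} and Lemma~\ref{l:remove}, yields
\begin{equation}\label{eq:bulk}
\E\int_\DD|\nabla h|\lesssim\e\,|\DD|\,v_0^{-7/4}
\end{equation}
for every inner disc. Cover $\{|z|\le1-r_0\}$ by inner discs with bounded overlap. The function $(1-|z|^2)^{-7/8}$ is integrable over the unit disc, so the bounds \eqref{eq:bulk} sum to $O(\e)$. Together with \eqref{eq:W}, \eqref{eq:tail} and \eqref{eq:edge}, this proves Theorem~\ref{th:main}. \qed

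\subsection{The leading term}

\begin{proof}[Proof of Theorem~\ref{th:leading}]
Let $V$ be the radial function which vanishes outside the unit disc and satisfies $2\partial V=\bar z\psi(v^2)$ inside it. Then $\Delta V=2\pi\sigma_x$ and $|\nabla V|\le\d$. Inequality \eqref{eq:W} holds for $\mu_X-\mu-\sigma_x$ with $h-V$ in place of $h$.

Fix $v_1>0$. By \eqref{eq:edge} and \eqref{eq:bulk}, the region $1-|z|^2\le v_1^2$ contributes $O(\d v_1^{1/4})+o(\d)$. So it suffices to show that $\E\int_\DD|\nabla(h-V)|=o(\d)$ for a fixed inner disc $\DD$.

Fix $\tau\in(0,1/2)$, and put $l=\lfloor(1-\tau)n\rfloor$ and $t=l/n$. Below, constants may depend on $\DD$. They may also depend on $\tau$, except in terms where $\tau$ is displayed. By Proposition~\ref{p:flow}, \eqref{eq:mass} and Lemma~\ref{l:remove},
$$\E\int_{\DD_*}\big|2\partial h-(\partial F_l/n-t\bar z)\big|\le C\sqrt\tau\,\d+o(\d),$$
and the set $|z|<\d^3$ is negligible. Since $\tau$ is arbitrary, it remains to prove that, uniformly on $\DD_*$,
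\begin{equation}\label{eq:goal}
\E\big|\partial F_l/n-t\bar z-\bar z\psi(v^2)\big|\le C\tau\d+o(\d).
\end{equation}

We work with $k=l$ and $\eta=\eta_l\ge\tau v$, so all resolvents are bounded. The numbers $s$ and $\gamma$ equal $v+O(1/n)$. Resampling the entries that join a vertex to itself and to earlier vertices changes $G$ by a matrix of bounded rank and norm. By the Efron--Stein inequality, $\partial F_l/n$ is within $O(n^{-1/2})=o(\d)$ of its mean $t\E q$ in $L^2$. Also $\rho\lesssim\d$, so Proposition~\ref{p:local} gives
\begin{equation}\label{eq:macro}
\E(s'-v)^2=O(\d^2),\qquad\E\Phi'=o(1).
\end{equation}

On the region $S,T\ge\eta$, the functions $a$ and $q$ are Lipschitz in $(S,T,w)$. At the cost of $O(n^{-1/2})$ in expectation, we can therefore replace $w$ by $z$ and drop the off-diagonal parts of $S$ and $T$. Let $f(S,T)$ be either $T/(ST+|z|^2)$ or $1/(ST+|z|^2)$. Its derivatives up to order three are bounded on this region. For a coordinate direction $\mathbf e$ in the $(S,T)$--plane, put
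$$\mathcal R_{\mathbf e}(Z,y)=f(Z+y\mathbf e)-f(Z)-y\,\partial_{\mathbf e}f(Z).$$
Replace the summands $|\rr_j|^2b_j'$ and $|\cc_j|^2a_j'$ by their conditional means, one at a time. A replacement in $S$ decreases $\E'f$ by $\E'\mathcal R_{\mathbf e}(Z_j,|\rr_j|^2b_j')+O(n^{-2})$. Here $Z_j$ is conditionally independent of $\rr_j$, and $\E'|Z_j-(s',s')|\lesssim\sqrt\d$. Replacements in $T$ are similar.

For bounded $\beta$, the function $\mathcal R_{\mathbf e}(Z,|x|^2\beta)$ is Lipschitz in $(Z,\beta)$ with constant $O(H(|x|^2))$. By \eqref{eq:macro}, it follows that
$$\E f(S,T)=\E f(s',s')+tn\sum_{\mathbf e}\E\mathcal R_{\mathbf e}\big((v,v),v|x|^2\big)+o(\d).$$
Write $\psi=\psi(v^2)$. For $f=1/(ST+|z|^2)$, each remainder equals $v^4|x|^4/(1+v^2|x|^2)$, whose mean is $v^2\psi/n$. For $f=T/(ST+|z|^2)$, the two remainders are $v$ and $-|z|^2/v$ times this expression. With $d=\E s'-v$, a Taylor expansion and \eqref{eq:macro} give
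\begin{align*}
\E a&=v+(1-2v^2)d+t(2v^2-1)v\psi+o(\d),\\
\E q&=\bar z\,(1-2vd+2tv^2\psi)+o(\d).
\end{align*}
By exchangeability, $\E s'=\eta+t\E a+O(1/n)$, where $\eta=(1-t)v+O(1/n)$. The first equation therefore yields
$$d=\frac{t^2(2v^2-1)v\psi}{1-t+2tv^2}+o(\d)=\frac{(2v^2-1)\psi}{2v}+O(\tau\d)+o(\d).$$
Substituting into the second, we get $\E q=\bar z(1+\psi)+O(\tau\d)+o(\d)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The entries of $X$ have variance $1/n$, and their mean satisfies $|m|\le n^{-1/2}$. So $nH(|m|^2)\le1/n$, and
$$\d+1/n\asymp n\E H(|m+x|^2)+1/n\asymp\E\big[|\xi|^2\min(1,|\xi|^2/(pn))\big]+1/n.$$
The first assertion follows from Theorem~\ref{th:main}.

Under the additional assumptions, dominated convergence gives $pn\,\psi(y)\to y\,\E|\xi|^4$, boundedly on $[0,1]$. Thus Theorem~\ref{th:leading} applies, and the mass that $pn\,\sigma_x$ gives to $\{|z|\le r\}$ tends to $\E|\xi|^4r^2(1-r^2)$. This is the radial distribution function of $\E|\xi|^4(1-2|z|^2)\mu(dz)$, and $\int_0^1r^2(1-r^2)\,dr=2/15$. Finally, changing the normalization to $\sqrt{pn}$ moves $\mu_X$ by $O(p)=o(1/(pn))$ in expected $\|\cdot\|_W$ norm.
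\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} Z.~D.~Bai, Circular law, Ann. Probab. 25 (1997), 494--529.

\bibitem{BR} A.~Basak, M.~Rudelson, The circular law for sparse non-Hermitian matrices, Ann. Probab. 47 (2019), 2359--2416.

\bibitem{CMMM} M.~Campos, L.~Mattos, R.~Morris, N.~Morrison, On the singularity of random symmetric matrices, Duke Math. J. 170 (2021), 881--907.

\bibitem{CHM} D.~Chafa\"{\i}, A.~Hardy, M.~Ma\"{\i}da, Concentration for Coulomb gases and Coulomb transport inequalities, J. Funct. Anal. 275 (2018), 1447--1483.

\bibitem{Chatterjee} S.~Chatterjee, Stein's method for concentration inequalities, Probab. Theory Related Fields 138 (2007), 305--321.

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s, D.~Schr\"oder, Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices, Comm. Pure Appl. Math. 76 (2023), 946--1034.

\bibitem{Girko} V.~L.~Girko, The circular law, Teor. Veroyatnost. i Primenen. 29 (1984), 669--679.

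\bibitem{GJ} F.~G\"otze, J.~Jalowy, Rate of convergence to the circular law via smoothing inequalities for log-potentials, arXiv:1807.00489.

\bibitem{GT} F.~G\"otze, A.~Tikhomirov, The circular law for random matrices, Ann. Probab. 38 (2010), 1444--1491.

\bibitem{HS} Y.~Han, Z.~Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

\bibitem{He} Y.~He, Edge universality of sparse Erd\H{o}s--R\'enyi digraphs, arXiv:2304.04723.

\bibitem{HK} J.~Henheik, A.~Knowles, Bernoulli flow for Erd\H{o}s--R\'enyi graphs, arXiv:2609.15566.

\bibitem{HL} J.~Huang, B.~Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, Probab. Theory Related Fields 175 (2019), 209--253.

\bibitem{Jalowy} J.~Jalowy, The Wasserstein distance to the circular law, arXiv:2111.03595.

\bibitem{MM} E.~Meckes, M.~Meckes, A rate of convergence for the circular law for the complex Ginibre ensemble, arXiv:1406.1396.

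\bibitem{OW} S.~O'Rourke, N.~Williams, Partial linear eigenvalue statistics for non-Hermitian random matrices, arXiv:1912.08856.

\bibitem{ReT} E.~Rebrova, K.~Tikhomirov, Coverings of random ellipsoids, and invertibility of matrices with i.i.d.\ heavy-tailed entries, Israel J. Math. 227 (2018), 507--544.

\bibitem{RT} M.~Rudelson, K.~Tikhomirov, The sparse circular law under minimal assumptions, Geom. Funct. Anal. 29 (2019), 561--637; arXiv:1807.08085.

\bibitem{RV} M.~Rudelson, R.~Vershynin, The Littlewood--Offord problem and invertibility of random matrices, Adv. Math. 218 (2008), 600--633.

\bibitem{SSS1} A.~Sah, J.~Sahasrabudhe, M.~Sawhney, The sparse circular law, revisited, arXiv:2310.17600.

\bibitem{SSS2} A.~Sah, J.~Sahasrabudhe, M.~Sawhney, The limiting spectral law for sparse iid matrices, arXiv:2310.17635.

\bibitem{vSW} P.~von Soosten, S.~Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019), paper no.~75.

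\bibitem{TV08} T.~Tao, V.~Vu, Random matrices: the circular law, Commun. Contemp. Math. 10 (2008), 261--307.

\bibitem{TV10} T.~Tao, V.~Vu, Random matrices: universality of ESDs and the circular law, with an appendix by M.~Krishnapur, Ann. Probab. 38 (2010), 2023--2065.

\bibitem{Wood} P.~M.~Wood, Universality and the circular law for sparse random matrices, Ann. Appl. Probab. 22 (2012), 1266--1300.

\end{thebibliography}

\end{document}
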